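\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bO}{\mathbf O}
\newcommand{\rL}{\mathrm L}
\newcommand{\rX}{\mathrm X}
\newcommand{\rR}{\mathrm R}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lexlt}{<_{\mathrm{lex}}}
\newcommand{\lexle}{\leq_{\mathrm{lex}}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tlt}{\vartriangleleft}
\newcommand{\ol}{\overline}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title[Big Ramsey degrees of the generic partial order]{A short proof of the characterisation of the big Ramsey degrees of the generic partial order}
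\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker proved that the big Ramsey degrees of the generic partial order are counted by poset-diaries. We give a short proof of their theorem, including its statements on big Ramsey structures and completion flows. One explicit re-coding of words reduces the upper bound to the classical Carlson--Simpson theorem. The lower bound needs only the pigeonhole principle for dense subsets of a tree.
\end{abstract}
\maketitle

\section{Introduction}

We give a short proof of the theorem of Balko, Chodounsk\'y, Dobrinen, Hubi\v cka, Kone\v cn\'y, Vena and Zucker~\cite{BCD} which determines the big Ramsey degrees of the \emph{generic partial order} $\bP$. This is the countable homogeneous partial order into which all countable partial orders embed. Write $\Emb(\mathbf A,\mathbf B)$ for the set of embeddings $\mathbf A\to\mathbf B$. The \emph{big Ramsey degree} of a finite partial order $\bQ$ in $\bP$ is the least $n$ such that every finite colouring of $\Emb(\bQ,\bP)$ has at most $n$ values on $h\circ\Emb(\bQ,\bP)$ for some $h\in\Emb(\bP,\bP)$.

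The theorem has the following background (see the survey~\cite{HZ} for more).
\begin{enumerate}
\item Descriptions of exact degrees by trees go back to Devlin~\cite{Devlin} for the rationals and to Laflamme, Sauer and Vuksanovi\'c~\cite{LSV} for the Rado graph. They were extended to finitely constrained binary free amalgamation classes in~\cite{Free}.
\item Hubi\v cka~\cite{Hub} deduced from the Carlson--Simpson theorem that the degrees in $\bP$ are finite.
\item The exact values were found in~\cite{BCD}. For the upper bound, that paper develops boring extensions and shape-preserving functions and proves a new Ramsey theorem for them. The lower bound iterates the pigeonhole lemma behind that theorem.
\item Ramsey theorems of this kind were axiomatised in~\cite{Succ}. Recently Hubi\v cka, Kone\v cn\'y and Smol\'ik~\cite{HKS} reproved finiteness using a Halpern--L\"auchli theorem for trees with boring extensions, and obtained a Ramsey theorem for the coding trees of $\bP$.
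\end{enumerate}

To state the result, order the alphabet $\Sigma=\{\rL,\rX,\rR\}$ by $\rL<\rX<\rR$. Let $\Sigma^*$ be the set of finite words $u=u_0\cdots u_{|u|-1}$ and $\Sigma^\ell$ the set of words of length $\ell$. We write $u|_\ell$ for the initial segment of length $\ell$ and $\lexlt$ for the lexicographic order. Following~\cite{Hub}, put $u\prec v$ if there is $i<\min(|u|,|v|)$ with $(u_i,v_i)=(\rL,\rR)$ and $u_j\leq v_j$ for all $j<i$. Then $\bO=(\Sigma^*,\preceq)$ is a partial order (see Lemma~\ref{lem:witness}), and subsets of $\Sigma^*$ carry the induced order.

For words of equal length, $u\tle v$ means that $u_i\leq v_i$ for all $i$, and $u\tlt v$ means that moreover $u\neq v$. We write $u\perp v$ if $u$ and $v$ are $\tle$-incomparable. The words are \emph{related} if they are $\preceq$-comparable or $u\perp v$. For $S\subseteq\Sigma^*$, put $\ol S_\ell=\{a|_\ell: a\in S,\ |a|\geq\ell\}$.

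\begin{definition}[Poset-diaries~\cite{BCD}]\label{def:diary}
A \emph{step} turns a non-empty set $V\subseteq\Sigma^\ell$ into a set $V'\subseteq\Sigma^{\ell+1}$ by appending letters to the words $z\in V$ in one of four ways.
\begin{enumerate}
\item \textbf{Leaf} at $w\in V$, where $w$ is related to all other words of $V$. The word $w$ is dropped and the others receive $\rX$.
\item \textbf{Splitting} at $w\in V$. The words $z\lexlt w$ receive $\rX$, the words with $w\lexlt z$ receive $\rR$, and $w$ is replaced by both $w\rX$ and $w\rR$.
\item \textbf{New $\perp$} at unrelated words $v\lexlt w$ of $V$ such that
\begin{enumerate}
\item[(A)] no $u\in V$ satisfies $v\tlt u\tlt w$.
\end{enumerate}
A word $z$ receives $\rR$ if $w\lexlt z$ or $v\tle z\neq w$, and $\rX$ otherwise.
\item \textbf{New $\prec$} at unrelated words $v\lexlt w$ of $V$ such that, for all $u\in V$,
\begin{enumerate}
\item[(B1)] $u\tlt v$ implies $u\prec w$, and
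\item[(B2)] $w\tlt u$ implies $v\prec u$.
\end{enumerate}
A word $z$ receives $\rL$ if $z\tle v$, $\rR$ if $w\tle z$, and $\rX$ otherwise.
\end{enumerate}
A \emph{poset-diary}, or simply a \emph{diary}, is a set $S\subseteq\Sigma^*$ such that no word of $S$ properly extends another, and $\ol S_{\ell+1}$ arises from $\ol S_\ell$ by a step whenever $\ol S_\ell\neq\emptyset$. The set of diaries isomorphic to a partial order $\bQ$ is denoted by $T(\bQ)$.
\end{definition}

These are the rules of~\cite{BCD}, shortened by writing $u\tlt v$ in place of ``$u\lexlt v$ and $u\not\perp v$''.\footnote{The last level of a finite diary must be a leaf step too. The range of $\ell$ printed in the definition in~\cite{BCD} omits that level, but the examples and counts given there require it.} Throughout, partial orders and diaries are non-empty.

\begin{theorem}[\cite{BCD}]\label{thm:main}
Every finite partial order $\bQ$ has big Ramsey degree $|T(\bQ)|\cdot|\Aut(\bQ)|$ in $\bP$. The set $T(\bP)$ is non-empty, and each of its members encodes a big Ramsey structure for $\bP$. The group $\Aut(\bP)$ has a metrizable universal completion flow.
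\end{theorem}

Our proof rests on three ideas.
\begin{enumerate}
\item Let $t(a,b)$ be the position at which one learns, reading from the left, whether $a\prec b$. A diary is determined by its partial order and the relative order of these numbers. This replaces embedding types and isomorphisms of level structures by inequalities between integers.
\item We replace each level by a list of \emph{all} the ways of appending letters which give no new information, in a carefully chosen order. After this re-coding, a diary determines a single embedding type in the sense of parameter words. So the classical theorem which gave finiteness in~\cite{Hub} already gives the exact upper bound. No boring extension lemmas, shape-preserving functions or new Ramsey theorem are needed.
\item Appending a common suffix to all words of a level decides nothing. This lets us prove the lower bound by passing to somewhere dense sets, without any Ramsey theorem.
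\end{enumerate}

We use no result of~\cite{BCD}, and quote only Theorems~\ref{thm:CS} and~\ref{thm:Zucker} below. Several ideas are borrowed, however. Lemma~\ref{lem:step} and Proposition~\ref{prop:refine} are versions of the analysis of levels and of the construction of a diary for $\bP$ in~\cite{BCD}. The device of repeating letters to make room for witnesses in Section~\ref{sec:lower} also comes from there. The map $\varphi$ in Corollary~\ref{cor:exist} and the deletion of repeated columns are from~\cite{Hub}. Lemma~\ref{lem:upsets} is the idea behind Ma\v sulovi\'c's proof~\cite{Mas} of the finite Ramsey theorem for ordered posets; see also~\cite{Fouche} and~\cite[Section~5]{Hub}. The pigeonhole principle for dense sets is standard in arguments of Halpern--L\"auchli type~\cite{Tod}.

\section{Preliminaries}

\subsection{Decision times}
Call a pair of letters $(\alpha,\beta)$ \emph{decisive} if $\alpha>\beta$ or $(\alpha,\beta)=(\rL,\rR)$. An ordered pair of words $(u,v)$ is \emph{decided} if $(u_i,v_i)$ is decisive for some $i<\min(|u|,|v|)$. In that case let $t(u,v)$ be the least such $i$. Otherwise put $t(u,v)=\min(|u|,|v|)$; in particular $t(u,u)=|u|$. Thus $u\prec v$ if and only if $(u,v)$ is decided and the letters at position $t(u,v)$ are $(\rL,\rR)$.

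A pair $(u,v)$ of words of equal length is \emph{open} if it is not decided, that is, if $u\tle v$ and $u\not\prec v$. So two distinct words of equal length are related exactly when they are decided in both orders, and ``$v\lexlt w$ are unrelated'' means that $v\neq w$ and $(v,w)$ is open. It is immediate from the definitions that
\begin{equation}\label{eq:mono}
u'\tle u\prec v\tle v'\implies u'\prec v'.
\end{equation}

\begin{lemma}\label{lem:witness}
Let $u,v,w\in\Sigma^*$.
\begin{enumerate}
\item If $u\prec w\prec v$, then $u\prec v$ and $t(u,v)<|w|$.
\item If $w\prec u$ and $w\not\prec v$, then $t(u,v)<|w|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $i=\min(t(u,w),t(w,v))<|w|$. Then $u_j\leq w_j\leq v_j$ for all $j\leq i$, and $(u_i,v_i)=(\rL,\rR)$.

(2) Put $i=t(w,u)<|w|$. If $t(u,v)>i$, then $w_j\leq u_j\leq v_j$ for all $j\leq i$ and $(w_i,v_i)=(\rL,\rR)$. This would give $w\prec v$.
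\end{proof}

\begin{definition}[Types]
For a map $e\colon Q\to\Sigma^*$ put $t_e(a,b)=t(e(a),e(b))$. The \emph{type} of $e$ is the linear preorder on $Q^2$ which compares the values of $t_e$. For $A\subseteq\Sigma^*$, an embedding $A\to\bO$ is a \emph{similarity} if it has the same type as the inclusion of $A$.
\end{definition}

\begin{example}
The words $a=\rX\rL$ and $b=\rR\rR\rX$ form a diary with $a\prec b$. Its steps are a splitting, a new $\prec$ and two leaves. Correspondingly $t(b,a)=0$, $t(a,b)=1$, $t(a,a)=2$ and $t(b,b)=3$.
\end{example}

\subsection{Parameter words}
For $k\leq\omega$, a \emph{$k$-parameter word} is a finite or infinite word $W$ over $\Sigma\cup\{\lambda_i:i<k\}$ in which all $\lambda_i$ occur, with first occurrences in increasing order of $i$. Let $u$ be a finite word of length at most $k$, possibly with parameters. To obtain $W(u)$, cut $W$ just before the first $\lambda_{|u|}$ (if $|u|<k$) and replace each $\lambda_i$ by $u_i$. We treat $W$ as the map $u\mapsto W(u)$.

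If $W$ is an $\omega$-parameter word and $U$ is a finite $k$-parameter word, then $W(U)$ is a finite $k$-parameter word and $W(U)=W\circ U$ as maps. Moreover, $W$ is an embedding $\bO\to\bO$, because inserting equal letters into two words, or repeating an earlier position, does not change their first decisive pair of letters.

\begin{theorem}[Carlson--Simpson~\cite{CS}; Voigt, see~\cite{PV} and {\cite[Section~2.1]{Hub}}]\label{thm:CS}
For every $k<\omega$ and every finite colouring of the finite $k$-parameter words, there is an $\omega$-parameter word $W$ such that $W(U)$ has the same colour for all finite $k$-parameter words $U$.
\end{theorem}

This is the dual Ramsey theorem of~\cite{CS}, applied to the clopen colouring which looks at an infinite $(k+1)$-parameter word only up to its first $\lambda_k$. The proof in~\cite{BCD} starts from the case $k=0$.

\subsection{Big Ramsey structures}
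Given a relational expansion $\bP^*$ of $\bP$ and a finite partial order $\bQ$, colour each $e\in\Emb(\bQ,\bP)$ by the pull-back of $\bP^*$ along $e$. The expansion is a \emph{big Ramsey structure}~\cite[Definition~1.3]{Zucker} if, for every $\bQ$, the number of colours is finite and equal to the big Ramsey degree of $\bQ$, and all colours occur on $h\circ\Emb(\bQ,\bP)$ for every $h\in\Emb(\bP,\bP)$.

\begin{theorem}[Zucker~{\cite[Theorem~1.6]{Zucker}}]\label{thm:Zucker}
If $\bP^*$ is a big Ramsey structure for $\bP$, then the closure of its $\Aut(\bP)$-orbit in the logic topology is a universal completion flow of $\Aut(\bP)$.
\end{theorem}

When the language of $\bP^*$ is finite, this flow is a subspace of the Cantor space and hence is metrizable.

\section{Poset-diaries and decision times}

Define the \emph{critical pair} of a splitting, new $\perp$ or new $\prec$ step to be, respectively,
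\[
(w\rR,w\rX),\qquad (v\rR,w\rX),\qquad (v\rL,w\rR).
\]
A leaf step has no critical pair.

\begin{lemma}\label{lem:step}
Let a step turn $V\subseteq\Sigma^\ell$ into $V'$. Words $x,y\in V'$ satisfy $t(x,y)=\ell$ if and only if $(x,y)$ is the critical pair. If $\prec$ implies $\tle$ on $V$, then it does so on $V'$.
\end{lemma}
\begin{proof}
A leaf step appends only $\rX$, so there is nothing to prove for it. A critical pair clearly has $t=\ell$. Now let $x=p\alpha$ and $y=q\beta$ be words of $V'$, where $p\tle q$ and the pair of letters $(\alpha,\beta)$ is decisive. Note that $p\lexle q$.

In a splitting step $(\alpha,\beta)=(\rR,\rX)$, so $w\lexle p\lexle q\lexle w$. Hence $(x,y)$ is critical.

In a new $\perp$ step again $(\alpha,\beta)=(\rR,\rX)$. As $q$ receives $\rX$, we have $p\lexle q\lexle w$. As $p$ receives $\rR$, we get $v\tle p\neq w$. Then $v\tle q$, which forces $q=w$, and (A) gives $p=v$. Hence $(x,y)$ is critical.

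In a new $\prec$ step the appended letter is $\tle$-monotone. So $(\alpha,\beta)=(\rL,\rR)$, $p\tle v$ and $w\tle q$. If $p\neq v$ or $q\neq w$, then (B1) or (B2), together with \eqref{eq:mono}, gives $p\prec q$. Hence $(x,y)$ is critical or $t(x,y)<\ell$.

This proves the first statement, since $t(x,y)=\ell$ requires $p\tle q$. For the second, let $p\alpha\prec q\beta$ in $V'$. Either $p\prec q$ or $(p,q)$ is open, so $p\tle q$. By the above, $\alpha>\beta$ happens only for the critical pairs ending in $(\rR,\rX)$, and these are not in $\prec$. So $\alpha\leq\beta$.
\end{proof}

\begin{corollary}\label{cor:times}
Let $S$ be a diary and $a,b\in S$.
\begin{enumerate}
\item If $a\neq b$, then $(a,b)$ is decided.
\item The values of $t$ on $S^2$ are exactly the $\ell$ with $\ol S_\ell\neq\emptyset$. If step $\ell$ is a leaf at $w$, then only $(w,w)$ has value $\ell$. Otherwise the pairs with value $\ell$ are those extending the critical pair of step $\ell$.
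\item For $\ell\leq\min(|a|,|b|)$ we have
\begin{align*}
a|_\ell\prec b|_\ell&\iff t(a,b)<\ell\text{ and }a\prec b,\\
a|_\ell\tle b|_\ell&\iff t(a,b)\geq\ell\text{ or }a\prec b,\\
a|_\ell\lexlt b|_\ell&\iff t(b,a)<\ell\text{ and }t(b,a)<t(a,b).
\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
The words of $S$ are exactly those dropped in leaf steps. If $a\neq b$ and $|a|\leq|b|$, then $a$ is distinct from and related to $b|_{|a|}$, so $(a,b)$ and $(b,a)$ are decided. This gives (1), and (2) follows by Lemma~\ref{lem:step}.

In (3), the first line holds by definition. The second holds because $\prec$ implies $\tle$ on $\ol S_\ell$, by Lemma~\ref{lem:step} and induction. For the third, two words of $S$ first differ at a splitting step. Their letters there are $\rX$ and $\rR$, and $(\rR,\rX)$ is decisive while $(\rX,\rR)$ is not.
\end{proof}

\begin{lemma}\label{lem:unique}
Isomorphisms $e\colon\bQ\to D$ and $e'\colon\bQ\to D'$ onto diaries which have the same type are equal.
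\end{lemma}
\begin{proof}
By Corollary~\ref{cor:times}(2), the ranges of $t_e$ and $t_{e'}$ are initial segments of $\omega$. So $t_e=t_{e'}$, and in particular $|e(a)|=|e'(a)|$ for all $a$. Suppose that $e$ and $e'$ agree on all positions below $\ell$, and that $\ol D_\ell\neq\emptyset$. Choose $(a,b)$ with $t_e(a,b)=\ell$, and put $v=e(a)|_\ell$ and $w=e(b)|_\ell$. In both diaries, step $\ell$ is
\begin{itemize}
\item a leaf at $w$ if $a=b$,
\item a splitting at $w$ if $a\neq b$ and $v=w$,
\item a new $\prec$ at $v,w$ if $v\neq w$ and $a<_\bQ b$, and
\item a new $\perp$ at $v,w$ otherwise.
\end{itemize}
The step determines the next letter of each word, unless the word extends a splitting node $w$. For such a word $e(c)$, the next letter is $\rR$ if $t_e(c,b)=\ell$ and $\rX$ otherwise, and the same holds for $e'(c)$. So $e$ and $e'$ agree at position $\ell$.
\end{proof}

To recognise a similarity, it is enough to know the decision times approximately.

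\begin{lemma}\label{lem:ties}
Let $A$ be a subset of a diary, $h\colon A\to\bO$ an embedding, and $N_0\leq N_1\leq\cdots$ integers such that
\begin{equation}\label{eq:window}
N_\ell\leq t_h(a,b)<N_{\ell+1}\quad\text{whenever $a,b\in A$ and $t(a,b)=\ell$.}
\end{equation}
Then $h$ is a similarity.
\end{lemma}
\begin{proof}
Strict inequalities between values of $t$ are clearly preserved. Suppose that two different pairs $(a,b)$ and $(a',b')$ both have value $\ell$. By Corollary~\ref{cor:times}(2), $a$ and $a'$ share their first $\ell+1$ letters, so $t(a,a')$ and $t(a',a)$ exceed $\ell$. Hence $t_h(a,a')$ and $t_h(a',a)$ are at least $N_{\ell+1}$, which means that $h(a)$ and $h(a')$ share their first $N_{\ell+1}$ letters. The same holds for $h(b)$ and $h(b')$. Since $t_h(a,b)<N_{\ell+1}$, we get $t_h(a,b)=t_h(a',b')$.
\end{proof}

\section{A poset-diary coding $\bP$ and sub-diaries}

The next construction slows down a set of words until only one thing happens at a time.

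\begin{proposition}\label{prop:refine}
Let $A\subseteq\Sigma^*$ be a non-empty set in which every pair of distinct words is decided. Then there are a diary $D$, an isomorphism $h\colon A\to D$ and integers $N_0\leq N_1\leq\cdots$ satisfying \eqref{eq:window}.
\end{proposition}
\begin{proof}
We write all the words $h(a)$ simultaneously, letter by letter. Let $\pi(a)$ be the part written so far, initially empty, and let $V$ be the set of the words $\pi(a)$ which are not yet finished. We change $V$ only by steps. These are grouped into rounds $\ell=0,1,\ldots$, and $N_\ell$ is the number of steps made before round $\ell$. At the start of round $\ell$, the unfinished $a$ will be those with $|a|\geq\ell$, and for them
\begin{equation}\label{eq:inv}
(\pi(a),\pi(b))\text{ is open}\iff t(a,b)\geq\ell.
\end{equation}

Round $\ell$ begins with the words $a$ of length $\ell$. By the hypothesis and \eqref{eq:inv}, $\pi(a)$ is distinct from and related to $\pi(b)$ for every other unfinished $b$. So we can finish these words one by one with leaf steps. For the remaining words put $c(a)=a_\ell$. Apply the following rules in the given order, each for as long as possible.

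\begin{enumerate}
\item If $c$ is not constant on a fibre $\pi^{-1}(w)$, split $w$. Give $\rR$ to the members of the fibre on which $c$ is largest, and $\rX$ to its other members. Each original fibre is split at most twice, and afterwards we may regard $c$ as a function on $V$.

\item If some open pair $(v,w)$ in $V$ has $c(v)>c(w)$, choose one with the fewest words of $V$ lexicographically between $v$ and $w$. If $v\tlt u\tlt w$, then $(v,u)$ and $(u,w)$ are open by \eqref{eq:mono}, and $c$ decreases along one of them, contrary to the choice. So (A) holds, and we make a new $\perp$ step at $v,w$.

\item If some open pair $(v,w)$ in $V$ has $(c(v),c(w))=(\rL,\rR)$, choose one with the most words of $V$ lexicographically between $v$ and $w$. Suppose that $u\tlt v$ and $u\not\prec w$. Then $(u,w)$ is open, and by \eqref{eq:mono} so is $(u,v)$. As rule (2) no longer applies, $c(u)=\rL$, and $(u,w)$ contradicts the choice. So (B1) holds, and (B2) follows symmetrically. We make a new $\prec$ step at $v,w$.
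\end{enumerate}

Rules (2) and (3) close an open pair of $V$ and open no new one, so the round ends. By Lemma~\ref{lem:step}, a pair $(\pi(a),\pi(b))$ becomes decided during the round only if $(a_\ell,b_\ell)$ is decisive. It is then decided by the letters $(\rL,\rR)$ exactly when $(a_\ell,b_\ell)=(\rL,\rR)$. Conversely, when the round ends, no pair with $(a_\ell,b_\ell)$ decisive is still open.

Thus, for $a\neq b$, the pair $(\pi(a),\pi(b))$ becomes decided in round $t(a,b)$, and $h(a)\prec h(b)$ if and only if $a\prec b$. Also $h(a)$ is finished in round $t(a,a)$. This maintains \eqref{eq:inv} and shows that $h$ is an embedding satisfying \eqref{eq:window}. The levels of $D=h[A]$ are the successive sets $V$, and a finished word is never extended, so $D$ is a diary.
\end{proof}

\begin{corollary}\label{cor:exist}\leavevmode
\begin{enumerate}
\item Every non-empty subset of a diary is mapped onto a diary by some similarity.
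\item $T(\bQ)\neq\emptyset$ for every countable partial order $\bQ$, in particular for $\bP$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), combine Corollary~\ref{cor:times}(1), Proposition~\ref{prop:refine} and Lemma~\ref{lem:ties}.

For (2), enumerate $\bQ$ as $q_0,q_1,\ldots$. Let $\varphi(q_j)$ consist of two-letter blocks numbered $0,\ldots,j$. Block $i$ is $\rL\rL$, $\rX\rX$, $\rR\rR$ or $\rL\rR$ according as $q_j$ is below, incomparable with, above or equal to $q_i$. Let $j\neq k$ and consider the pair $(\varphi(q_j),\varphi(q_k))$. Block $\min(j,k)$ contains a decisive position. If $q_j<q_k$, then at no position is the first letter larger than the second. If $(\rL,\rR)$ occurs in block $i$, then $q_j\leq q_i\leq q_k$. So $\varphi$ is an embedding $\bQ\to\bO$, and Proposition~\ref{prop:refine} applies to its image.
\end{proof}

\section{Upper bounds}

Let $Z$ be a finite partial order with a fixed linear extension. We order its up-sets by letting $I$ precede $I'$ if the first element of the symmetric difference belongs to $I'$. Subsets of $Z$ inherit both the partial order and the linear extension.

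\begin{lemma}\label{lem:upsets}
Let $Z'\subseteq Z$. List the up-sets of $Z$ in order, intersect each with $Z'$, and keep only the first occurrence of each set. The result is the ordered list of the up-sets of $Z'$.
\end{lemma}
\begin{proof}
Each intersection is an up-set of $Z'$. For an up-set $J$ of $Z'$, the upward closure $\up J$ in $Z$ is the smallest up-set meeting $Z'$ in $J$, so it is also the first one. Suppose that $J$ precedes $J'$, with first difference $z\in J'\setminus J$. Then $z\in\up J'\setminus\up J$. For $x$ before $z$, all elements below $x$ come before $z$ too, so $x\in\up J$ if and only if $x\in\up J'$. Hence $\up J$ precedes $\up J'$.
\end{proof}

We encode the two relations $\tle$ and $\prec$ on $\Sigma^\ell$ by a single partial order on $Z_\ell=\Sigma^\ell\times\{0,1\}$. Put
\[
(u,i)\leq(v,i)\iff u\tle v,\qquad\qquad (v,0)\leq(u,1)\iff u\not\prec v,
\]
and never $(u,1)\leq(v,0)$. Transitivity follows from \eqref{eq:mono}. As the linear extension, take $\Sigma^\ell\times\{0\}$ followed by $\Sigma^\ell\times\{1\}$, each ordered lexicographically.

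Since $(u,0)\leq(u,1)$, an up-set $I$ of $Z_\ell$ contains neither of these two points, only the second, or both. Put $c_I(u)=\rL$, $\rX$ or $\rR$, respectively. In any partial order, $x\leq y$ holds if and only if every up-set containing $x$ contains $y$. Therefore
\begin{equation}\label{eq:cols}
\begin{aligned}
u\tle v&\iff c_I(u)\leq c_I(v)\text{ for all }I,\\
u\prec v&\iff (c_I(u),c_I(v))=(\rL,\rR)\text{ for some }I.
\end{aligned}
\end{equation}
For $u\in\Sigma^\ell$, let $B(u)$ be the word which lists the letters $c_I(u)$ as $I$ runs in order through the up-sets of $Z_\ell$. Our re-coding is the concatenation of blocks
\[
\sigma(u)=B(u|_0)\,B(u|_1)\cdots B(u|_{|u|}).
\]

\begin{lemma}
The map $\sigma$ is an embedding $\bO\to\bO$.
\end{lemma}
\begin{proof}
The length of $\sigma(u)$ determines $|u|$, and then $B(u)$ determines $u$ by \eqref{eq:cols}. So $\sigma$ is injective. Let $u\prec v$ and $\ell=t(u,v)+1$. Then $u|_i\tle v|_i$ for all $i\leq\ell$ and $u|_\ell\prec v|_\ell$, so $\sigma(u)\prec\sigma(v)$ by \eqref{eq:cols}. Conversely, if $\sigma(u)\prec\sigma(v)$, then $(\rL,\rR)$ occurs in some block $\ell$. By \eqref{eq:cols} we get $u|_\ell\prec v|_\ell$, and hence $u\prec v$.
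\end{proof}

Let $Q$ be finite and $e\colon Q\to\Sigma^*$. For $i<\max_a|e(a)|$, the $i$-th \emph{column} of $e$ is the function $a\mapsto e(a)_i$ with domain $\{a:|e(a)|>i\}$. Delete every column which equals an earlier one, domain included. The remaining columns, say $k$ of them, have non-increasing domains. So they are the columns of a map $r\colon Q\to\Sigma^*$, which we call the \emph{reduction} of $e$.

Put $U_i=\lambda_j$ if column $i$ of $e$ is column $j$ of $r$. Then $U$ is a finite $k$-parameter word and
\begin{equation}\label{eq:factor}
e=U\circ r.
\end{equation}
The lengths agree because the first column whose domain omits $a$, if there is one, is not a repetition. It is therefore the first occurrence of $\lambda_{|r(a)|}$ in $U$.

The next lemma is the reason why Theorem~\ref{thm:CS} suffices.

\begin{lemma}\label{lem:reduction}
Let $S$ be a diary and $\bQ$ a finite partial order. For $e\in\Emb(\bQ,S)$, the reduction of $\sigma\circ e$ depends only on the type of $e$.
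\end{lemma}
\begin{proof}
For $0\leq\ell\leq\max_a|e(a)|$ put
\[
E_\ell=\{(a,b)\in Q^2:t_e(a,b)<\ell\},\qquad Q_\ell=\{a\in Q:(a,a)\notin E_\ell\}.
\]
Block $\ell$ of the columns of $\sigma\circ e$ lists the functions $a\mapsto c_I(e(a)|_\ell)$ on $Q_\ell$, as $I$ runs through the up-sets of $Z_\ell$. Such a function determines, and is determined by, the intersection of $I$ with
\[
Z'=\{e(a)|_\ell:a\in Q_\ell\}\times\{0,1\}.
\]
By Lemma~\ref{lem:upsets}, deleting the repetitions within this block leaves the list obtained by running in order through the up-sets of $Z'$. That list depends only on $Q_\ell$ and on which of the relations $\prec$, $\tle$ and $\lexlt$ hold between the words $e(a)|_\ell$. By Corollary~\ref{cor:times}(3), it is therefore determined by $\bQ$, the type of $e$, and $E_\ell$.

As $\ell$ grows, $E_\ell$ runs in increasing order through all the proper initial segments of the type. It may stay at one of them for several values of $\ell$, but this only repeats columns. So the type determines the list of distinct columns of $\sigma\circ e$ in order of first occurrence.
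\end{proof}

\begin{theorem}\label{thm:upper}
Let $S$ be a diary, $\bQ$ a finite partial order and $\chi$ a finite colouring of $\Emb(\bQ,\bO)$. There is $F\in\Emb(\bO,\bO)$ such that, for $e\in\Emb(\bQ,S)$, the colour $\chi(F\circ e)$ depends only on the type of $e$.
\end{theorem}
\begin{proof}
Extend $\chi$ to a finite colouring of all maps $Q\to\Sigma^*$. There are finitely many types, so by Lemma~\ref{lem:reduction} the maps $\sigma\circ e$ have finitely many reductions $r_1,\ldots,r_n$. Let $r_j$ have $k_j$ columns. For $j=1,\ldots,n$ in turn, apply Theorem~\ref{thm:CS} to the colouring
\[
U\mapsto\chi(W_1\circ\cdots\circ W_{j-1}\circ U\circ r_j)
\]
of the finite $k_j$-parameter words, and call the resulting $\omega$-parameter word $W_j$. Put $F=W_1\circ\cdots\circ W_n\circ\sigma$.

If $\sigma\circ e$ has reduction $r_j$, then by \eqref{eq:factor} we have $W_{j+1}\circ\cdots\circ W_n\circ\sigma\circ e=U\circ r_j$ for some finite $k_j$-parameter word $U$. By the choice of $W_j$, the colour of $F\circ e$ depends only on $j$. By Lemma~\ref{lem:reduction}, $j$ depends only on the type of $e$.
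\end{proof}

\section{The lower bound}\label{sec:lower}

A set $Y\subseteq\Sigma^*$ is \emph{dense above} a word $x$ if every extension of $x$ has an extension in $Y$. This property survives lengthening $x$ and removing finitely many words from $Y$. If a finite union of sets is dense above $x$, then one of the sets is dense above some extension of $x$. Otherwise we could lengthen $x$ so as to avoid the sets one after another.

\begin{theorem}\label{thm:lower}
For every $f\in\Emb(\bO,\bO)$ and every diary $D$, there is $g\in\Emb(D,\bO)$ such that $f\circ g$ is a similarity.
\end{theorem}
\begin{proof}
By induction on $\ell$ we choose an integer $N_\ell$ and, for each $s\in\Sigma^\ell$, a word $\hat s$, a set $Y_s$ of extensions of $\hat s$ which is dense above $\hat s$, and a word $g(s)\in Y_s$. We require, for $s\in\Sigma^\ell$ and $\alpha\in\Sigma$, that
\begin{enumerate}[label=(\alph*)]
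\item $Y_{s\alpha}\subseteq Y_s$ and $\widehat{s\alpha}=\hat s\,\alpha\alpha\,z_\ell$, where the word $z_\ell$ depends only on $\ell$;
\item the words in $f[Y_s]$ have a common initial segment of length $N_\ell$;
\item $f(g(s))$ and $f(\hat s\,\rL\rR)$ are shorter than $N_{\ell+1}$.
\end{enumerate}

Start with $N_0=0$, $\hat\emptyset=\emptyset$ and $Y_\emptyset=\Sigma^*$. Given the sets $Y_s$ for $s\in\Sigma^\ell$, pick any words $g(s)\in Y_s$ and then $N_{\ell+1}>N_\ell$ satisfying (c). Discard from each $Y_s$ the finitely many $y$ with $|f(y)|<N_{\ell+1}$, and divide the rest into finitely many classes according to $f(y)|_{N_{\ell+1}}$. Beginning with the empty word $z$, go through all pairs $(s,\alpha)$. Each time, lengthen $z$ so that some class of $Y_s$ is dense above $\hat s\,\alpha\alpha\,z$. Let $z_\ell$ be the final $z$, and let $Y_{s\alpha}$ consist of the extensions of $\widehat{s\alpha}$ in the class chosen for $(s,\alpha)$. This completes the construction.

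By Lemma~\ref{lem:ties}, it suffices to show that $g$ restricted to $D$ is an embedding and that $h=f\circ g$ satisfies \eqref{eq:window} on $D$. Let $a,b\in D$ and $\ell=t(a,b)$. If $a=b$, then $t_h(a,a)=|h(a)|$, and \eqref{eq:window} follows from (b) and (c). So let $a\neq b$, and put $p=a|_\ell$ and $q=b|_\ell$. The pair $(p,q)$ is open, so by (a) the pair $(\hat p,\hat q)$ is open too. Also $g(a)\in Y_p$ and $g(b)\in Y_q$.

\emph{The pair $(h(a),h(b))$ is not decided too early.} Suppose that $t_h(a,b)<N_\ell$. By (b), the truth value of $f(y)\prec f(y')$, and hence of $y\prec y'$, is the same for all $y\in Y_p$ and $y'\in Y_q$. But by density we can choose $y,y'$ extending $\hat p\rL,\hat q\rR$, which gives $y\prec y'$. We can also choose them extending $\hat p\rR,\hat q\rL$, which gives $y\not\prec y'$. This is a contradiction.

\emph{It is not decided too late.} By (a), $g(a)$ extends $\hat p\,a_\ell a_\ell$ and $g(b)$ extends $\hat q\,b_\ell b_\ell$. So $g(a)\neq g(b)$, and $g(a)\prec g(b)$ if and only if $a\prec b$; thus $g$ is an embedding on $D$. Put $w=\hat p\,\rL\rR$. By Corollary~\ref{cor:times}(2) there are two cases:
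\begin{itemize}
\item if $(a_\ell,b_\ell)=(\rL,\rR)$, then $g(a)\prec w\prec g(b)$;
\item if $(a_\ell,b_\ell)=(\rR,\rX)$, then $w\prec g(a)$ and $w\not\prec g(b)$.
\end{itemize}
The embedding $f$ preserves these relations. So Lemma~\ref{lem:witness} and (c) give $t_h(a,b)<|f(w)|<N_{\ell+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:exist}(2), $T(\bP)$ is non-empty. Take any $S\in T(\bP)$, identify $\bP$ with $(S,\preceq)$, and fix an embedding $\eta\colon\bO\to\bP$. The structure encoded by $S$ is the expansion $\bP^*$ of $\bP$ by the single relation
\[
\{(a,b,c,d)\in S^4: t(a,b)\leq t(c,d)\}.
\]
For a finite partial order $\bQ$, the pull-back of this relation along $e\in\Emb(\bQ,\bP)$ is the type of $e$. Let $\mathcal T$ be the set of types of isomorphisms from $\bQ$ onto diaries. It is finite, and $|\mathcal T|=|T(\bQ)|\cdot|\Aut(\bQ)|$ by Lemma~\ref{lem:unique}. By Corollary~\ref{cor:exist}(1), the type of every $e\in\Emb(\bQ,\bP)$ lies in $\mathcal T$.

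Let $\chi$ be a finite colouring of $\Emb(\bQ,\bP)$. Apply Theorem~\ref{thm:upper} to the colouring $e\mapsto\chi(\eta\circ e)$ of $\Emb(\bQ,\bO)$ to obtain $F$. The restriction of $\eta\circ F$ to $S$ is an embedding $h\colon\bP\to\bP$, and $\chi$ has at most $|\mathcal T|$ values on $h\circ\Emb(\bQ,\bP)$.

Conversely, let $h\in\Emb(\bP,\bP)$ be arbitrary and let $e\colon\bQ\to D$ be an isomorphism onto a diary. Apply Theorem~\ref{thm:lower} to $f=h\circ\eta$ and $D$ to obtain $g$. Then $e'=\eta\circ g\circ e$ belongs to $\Emb(\bQ,\bP)$, and $h\circ e'$ has the same type as $e$. So every type in $\mathcal T$ occurs on $h\circ\Emb(\bQ,\bP)$.

Hence the big Ramsey degree of $\bQ$ is $|\mathcal T|$, and $\bP^*$ is a big Ramsey structure. Its language is finite, so Theorem~\ref{thm:Zucker} gives a metrizable universal completion flow.
\end{proof}

\section{Concluding remarks}

\subsection{Comparison with the original colouring}
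In~\cite{BCD}, an embedding $e$ into a diary is coloured by the labelled diary which remains after deleting the levels that are not \emph{interesting} for its image. By Corollary~\ref{cor:times}, the interesting levels are exactly the values of $t_e$. Deleting the other levels does not change the type. So, by Lemma~\ref{lem:unique}, that colouring has the same colour classes as the colouring by types.

\subsection{Recurrence}
Theorem~\ref{thm:lower} allows $D$ to be infinite. Taking $D=S$ in the last proof, for every $h\in\Emb(\bP,\bP)$ we obtain $\theta=\eta\circ g\in\Emb(\bP,\bP)$ such that $h\circ\theta$ is a self-embedding of $\bP^*$. This recovers the recurrence proved in~\cite{BCD}, for every $S\in T(\bP)$.

\end{document}
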